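\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\mc}{\mathcal}
\newcommand{\mb}{\mathbf}
\newcommand{\mf}{\mathfrak}
\newcommand{\Sc}{\mathrm{sc}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\ff}{\mathfrak{f}}

\numberwithin{equation}{section}

\begin{document}

\title{On depth-zero characters and the Kottwitz kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solleveld and Xu proved that four notions of depth zero agree for characters of a
reductive $p$-adic group that are trivial on the simply connected cover of the derived
group. We give a short proof of their theorem, for all connected reductive groups over all
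non-archimedean local fields. Each of the four notions says that the character has finite
order prime to $p$ on the kernel of the Kottwitz homomorphism. The proof uses neither
Langlands parameters nor the Moy--Prasad isomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Depth is one of the basic invariants of a representation of a reductive $p$-adic group.
Moy and Prasad \cite{MoPr} defined it by means of parahoric subgroups. In the local
Langlands program, however, a character of such a group is usually handled through its
restrictions to maximal tori, and these have depths of their own. One therefore wants to know
that parahoric subgroups and tori single out the same characters of depth zero.

Let $F$ be a non-archimedean local field whose residue field $k$ has characteristic $p$.
Let $\mc G$ be a connected reductive $F$-group, and let $q : \mc G_\Sc \to \mc G$ be the
canonical map from the simply connected cover of $\mc G_\der$. We write
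$G, G_\Sc, T$ for the $F$-points of $\mc G, \mc G_\Sc, \mc T$. A facet $\ff$ of the
Bruhat--Tits building $\mc B (\mc G,F)$ determines a parahoric subgroup $G_{\ff,0}$, with
pro-unipotent radical $G_{\ff,0+}$. A torus $T$ has just one parahoric subgroup $T^0$,
and a character of $T$ is said to have depth zero when it kills the maximal pro-$p$ subgroup
$T_{0+}$ of $T^0$. As in \cite[\S 3.4]{Kal}, we call a maximal $F$-torus of $\mc G$
\emph{maximally unramified} if it contains a maximal unramified $F$-torus of $\mc G$.
Our subject is the following result of Solleveld and Xu.

\begin{thm}\label{thm:SX} \textup{\cite[Theorem 1.4]{SoXu}} \\
Let $\chi : G \to \C^\times$ be a character with $q(G_\Sc) \subset \ker (\chi)$.
Each of these conditions implies the other three:
\begin{enumerate}[(i)]
\item $\chi$ is trivial on $T_{0+}$ for all maximal $F$-tori $\mc T \subset \mc G$;
\item $\chi$ is trivial on $T_{0+}$ for some maximally unramified maximal $F$-torus
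$\mc T \subset \mc G$;
\item $\chi$ is trivial on $G_{\ff,0+}$ for all facets $\ff$ of $\mc B (\mc G,F)$;
\item $\chi$ is trivial on $G_{C,0+}$ for some chamber $C$ of $\mc B (\mc G,F)$.
\end{enumerate}
\end{thm}

The proof in \cite{SoXu}, which is the only one we know of, has two main parts. To pass from
tori to parahoric subgroups, it runs a successive approximation along the Moy--Prasad
filtration, comparing each layer with the Lie algebra \cite[Proposition 3.3]{SoXu}.
To pass from one torus to all tori, it transfers $\chi$ to an unramified extension of $F$
by means of Langlands parameters. That requires the bijectivity of Langlands' parametrization
of characters of $G$, and the compatibility of the local Langlands correspondence for tori with
norm maps and with depth zero \cite[Theorem 3.1, Propositions 2.1 and 2.2]{SoXu}.

We replace both parts by a single decomposition of the kernel $G^0 \subset G$ of the
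Kottwitz homomorphism. This kernel contains all the groups $T_{0+}$ and $G_{\ff,0+}$ at once.

\begin{prop}[see Proposition \ref{prop:dec}]\label{intro:dec} \ \\
If $\mc T \subset \mc G$ is a maximally unramified maximal $F$-torus, then
$G^0 = q(G_\Sc) \, T^0$.
\end{prop}

The ingredients of Proposition \ref{intro:dec} are classical. Its analogue over a strictly
henselian field is due to Bruhat and Tits \cite[5.2.11]{BrTi} together with Haines and
Rapoport \cite[Lemma 17]{HaRa}. We do not assume that analogue, but we borrow two ideas from
\cite{HaRa}: the exact sequence \eqref{eq:exact}, which appears there just before Lemma 14, and
descent by Lang's theorem, as in their Remark 9.

Our point is that Theorem \ref{thm:SX} follows almost immediately, because $T^0 / T_{0+}$ has
order prime to $p$. The contrast between pro-$p$ groups and groups of order prime to $p$ was
already used for tori in \cite[Proposition 2.2]{SoXu}. Proposition \ref{intro:dec} makes it
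available for $G$, and leads to a criterion in which no torus or facet has to be chosen.

\begin{thm}[see Theorem \ref{thm:main}] \ \\
Each of the conditions (i)--(iv) in Theorem \ref{thm:SX} is equivalent to:
\begin{enumerate}[(i)]
\setcounter{enumi}{4}
\item $\chi^m$ is trivial on $G^0$, for some positive integer $m$ prime to $p$.
\end{enumerate}
\end{thm}

We impose no conditions on $p$, on the characteristic of $F$ or on the splitting field
of $\mc G$. Wildly ramified groups need no separate treatment, and even the smoothness
of $\chi$ is not used.

\section{Proof of the decomposition of the Kottwitz kernel}

Let $F_\nr$ be a maximal unramified extension of $F$ and let $L$ be its completion. Both
fields have the inertia group $\mb I_F$ as absolute Galois group. The Frobenius automorphism
$\sigma$ of $L$ has fixed field $F$.

For a maximal $F$-torus $\mc T \subset \mc G$, let $\mc T_\Sc = q^{-1}(\mc T)$ be the
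scheme-theoretic preimage. It is a maximal torus of $\mc G_\Sc$, being the preimage of
$\mc T / Z(\mc G)$ under the central isogeny $\mc G_\Sc \to \mc G / Z(\mc G)$.
The algebraic fundamental group of $\mc G$ is given by the exact sequence
\begin{equation}\label{eq:pi1}
0 \to X_* (\mc T_\Sc) \to X_* (\mc T) \to \pi_1 (\mc G) \to 0 .
\end{equation}
Thus $\pi_1 (\mc T) = X_* (\mc T)$ and $\pi_1 (\mc G_\Sc) = 0$. We will use four standard
facts, valid for every connected reductive $F$-group $\mc G$.

\begin{enumerate}[(A)]
\item The Kottwitz homomorphism $\kappa_{\mc G} : \mc G (L) \to \pi_1 (\mc G)_{\mb I_F}$ is
surjective, $\sigma$-equivariant and functorial in $\mc G$; see \cite[\S 7]{Kot} and
\cite[\S 11.5]{KaPr}. We put $\mc G (L)^0 = \ker (\kappa_{\mc G})$ and
$G^0 = G \cap \mc G (L)^0$.

\item The parahoric subgroup $G_{\ff,0}$ is compact, and equals the pointwise stabilizer of
$\ff$ in $G^0$ \cite[Proposition 3]{HaRa}. (So the two meanings of $T^0$ agree.) Its normal
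subgroup $G_{\ff,0+}$ is pro-$p$ \cite[Proposition 13.5.2]{KaPr}. For a chamber $C$, the quotient
$G_{C,0} / G_{C,0+}$ is the group of $k$-points of a $k$-torus \cite[\S 3.5]{Tit}, so its order
is finite and prime to $p$. In particular this holds for $T^0 / T_{0+}$, for any $F$-torus $\mc T$.

\item For an $F$-torus $\mc D$, every element of $\mc D (L)^0$ has the form $v \, \sigma (v)^{-1}$
with $v \in \mc D (L)^0$. This is Lang's theorem in the form \cite[Proposition 3]{Gre}. It applies
because $\mc D (L)^0$ is the group of $\mf o_L$-points of a smooth $\mf o_F$-group scheme with
connected fibres, namely the connected N\'eron model of $\mc D$ \cite[Proposition 3]{HaRa}.

\item The group $\mc G$ is quasi-split over $F_\nr$ \cite[Theorem 2.3.3]{KaPr}. Every maximal
$F$-split torus of $\mc G$ lies in a maximal $F_\nr$-split torus that is defined over $F$
\cite[5.1.12]{BrTi}.
\end{enumerate}

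The hypothesis on $\mc T$ in Proposition \ref{intro:dec} enters only through the next lemma.

\begin{lem}\label{lem:ind}
Let $\mc T \subset \mc G$ be a maximally unramified maximal $F$-torus. Then
$H^1 (L, \mc T_\Sc)$ is trivial, and \eqref{eq:pi1} induces an exact sequence
\begin{equation}\label{eq:exact}
0 \to X_* (\mc T_\Sc)_{\mb I_F} \xrightarrow{\, q_* \,} X_* (\mc T)_{\mb I_F} \to
\pi_1 (\mc G)_{\mb I_F} \to 0 .
\end{equation}
\end{lem}
\begin{proof}
Let $\mc T_\nr \subset \mc T$ be a maximal unramified $F$-torus of $\mc G$. By (D), the group
$Z_{\mc G}(\mc T_\nr)$ has a maximal $F_\nr$-split torus defined over $F$. That torus contains the
central torus $\mc T_\nr$, so equals it. Hence $\mc T_\nr$ is a maximal $F_\nr$-split torus
of $\mc G$. By quasi-splitness, $\mc T = Z_{\mc G}(\mc T_\nr)$ lies in a Borel subgroup defined
over $F_\nr$. The corresponding simple coroots form a basis of $X_* (\mc T_\Sc)$ that is
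permuted by $\mb I_F$.

It follows that $H^1 (L,\mc T_\Sc)$ is trivial, by Shapiro's lemma and Hilbert's Theorem 90.
It also follows that $X_* (\mc T_\Sc)_{\mb I_F}$ is a free abelian group. The kernel of $q_*$
is torsion, since $\mb I_F$ acts on \eqref{eq:pi1} through a finite group, so $q_*$ is injective.
The rest of \eqref{eq:exact} is the right exactness of coinvariants.
\end{proof}

\begin{prop}\label{prop:dec}
If $\mc T \subset \mc G$ is a maximally unramified maximal $F$-torus, then
$G^0 = q(G_\Sc) \, T^0$.
\end{prop}
\begin{proof}
The inclusion $\supset$ comes from the functoriality in (A). Conversely, let $g \in G^0$.
Since $\mc G = \mc G_\der \mc T$, the $F$-subscheme $q^{-1}(g \mc T) \subset \mc G_\Sc$ becomes a
coset of $\mc T_\Sc$ over an algebraic closure of $F$. So it is a $\mc T_\Sc$-torsor, and by
Lemma \ref{lem:ind} it has an $L$-point. In other words
\begin{equation}\label{eq:fact}
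g = q(h) \, t \qquad \text{with } h \in \mc G_\Sc (L), \; t \in \mc T (L).
\end{equation}
For any $v \in \mc T_\Sc (L)$ we may replace $(h,t)$ by $(hv, q(v)^{-1} t)$. We do this twice.

First we arrange that $t \in \mc T (L)^0$. As $\kappa_{\mc G}$ kills $g$ and $q(h)$, it kills $t$.
By \eqref{eq:exact}, $\kappa_{\mc T}(t)$ lies in the image of $q_*$. Since $\kappa_{\mc T_\Sc}$ is
surjective, $\kappa_{\mc T}(t) = \kappa_{\mc T}(q(v))$ for some $v \in \mc T_\Sc (L)$.
After the replacement with this $v$, we have $t \in \mc T (L)^0$.

Next we make $h$ rational over $F$. Put $u = h^{-1} \sigma (h)$. From \eqref{eq:fact} and
$\sigma (g) = g$ we get
\[
q(u) = t \, \sigma (t)^{-1} \in \mc T (L)^0 .
\]
Hence $u \in \mc T_\Sc (L)$, and the injectivity of $q_*$ shows that $u \in \mc T_\Sc (L)^0$.
By (C), $u = v \, \sigma (v)^{-1}$ for some $v \in \mc T_\Sc (L)^0$. Then
$\sigma (hv) = h u \, \sigma (v) = hv$, so $hv \in G_\Sc$. The other factor
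$q(v)^{-1} t = q(hv)^{-1} g$ lies in $\mc T (L)^0 \cap G = T^0$.
\end{proof}

\section{Equivalence of the notions of depth zero}

Let $P$ be a pro-$p$ group and let $m$ be a positive integer prime to $p$. As
$m \in \Z_p^\times$, every element of $P$ is an $m$-th power in $P$. Thus, for any
homomorphism $\chi : P \to \C^\times$:
\begin{equation}\label{eq:prop}
\chi^m \text{ is trivial on } P \quad \Longrightarrow \quad \chi \text{ is trivial on } P .
\end{equation}

\begin{thm}\label{thm:main}
Let $\chi : G \to \C^\times$ be a group homomorphism with $q(G_\Sc) \subset \ker (\chi)$.
Then the conditions (i)--(v) from the introduction are equivalent. In particular,
Theorem \ref{thm:SX} holds.
\end{thm}
\begin{proof}
(ii) $\Rightarrow$ (v). Let $\mc T$ be as in (ii). The index $m = [T^0 : T_{0+}]$ is prime to $p$,
and $\chi^m$ is trivial on $T^0$ and on $q(G_\Sc)$. By Proposition \ref{prop:dec}, it is trivial
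on $G^0$.

(v) $\Rightarrow$ (i) and (iii). By (A) and (B), all the groups $T_{0+}$ and $G_{\ff,0+}$ are
pro-$p$ subgroups of $G^0$. Apply \eqref{eq:prop}.

(i) $\Rightarrow$ (ii) and (iii) $\Rightarrow$ (iv) are clear, since maximally unramified
maximal $F$-tori and chambers exist.

(iv) $\Rightarrow$ (ii). Let $\mc S$ be a maximal $F$-split torus whose apartment contains $C$.
By (D), there is a maximally unramified maximal $F$-torus $\mc T \supset \mc S$. As $T$
centralizes $\mc S$, it acts on this apartment by translations \cite[\S 1.2]{Tit}, so the compact
group $T^0 \subset G^0$ fixes $C$ pointwise. By (B), $T^0 \subset G_{C,0}$ and the index
$m = [G_{C,0} : G_{C,0+}]$ is prime to $p$. By (iv), $\chi^m$ is trivial on $G_{C,0}$, hence
on $T_{0+}$. Now \eqref{eq:prop} shows that $\chi$ is trivial on $T_{0+}$.
\end{proof}

The same reasoning recovers the inclusion that is obtained by successive approximation in
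\cite[Proposition 3.3]{SoXu}. Indeed, for maximally unramified $\mc T$, Proposition \ref{prop:dec}
shows that $G^0 / q(G_\Sc)$ is a quotient of the abelian group $T^0$. So $q(G_\Sc) \, T_{0+}$ is a
normal subgroup of $G^0$, of finite index prime to $p$. It therefore contains every pro-$p$
subgroup of $G^0$, and in particular every $G_{\ff,0+}$.

\end{document}
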